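\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Segre indices and Welschinger weights]{Segre indices and Welschinger weights\\ in all odd degrees and dimensions}
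\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finashin and Kharlamov proved that the local Euler number of a real line on a hypersurface of degree $2n-1$ in $P^{n+1}$ equals both its Welschinger weight and its Segre index. We extend the two equalities to rigid rational curves of any odd degree on complete intersections of odd multidegree, and further to rigid immersions of odd-dimensional projective spaces. The ground field is arbitrary. The Welschinger weight becomes the class of a loop of frames in $K_1$ of an algebraic circle, and the Segre index is a product of discriminants of involutions. For curves, the parity assumptions cannot be removed. For real lines and $n\ge3$, we also show that the index is a complete deformation invariant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The subject}
Let $X\subset P^N$ be a complete intersection of hypersurfaces of odd degrees $d_1,\dots,d_c$ over a field $k$. Let $f:P^r\to X$ be an immersion given by forms of degree $e$, with $r$ and $e$ odd. The equations of $X$ define a section of a vector bundle over the space of such immersions into $P^N$, taken up to reparametrization. We call $f$ \emph{rigid} if it is a simple zero of this section. Examples are the lines on a generic hypersurface of degree $2n-1$ in $P^{n+1}$, the planes counted in \cite{FK15}, and the rational curves with normal bundle $\cO(-1)^2$ on quintic threefolds, which occur in every degree \cite{Ka}. For $r,e>1$ one is dealing with Veronese varieties on $X$, as in \cite{St}.

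A rigid $f$ contributes to the Euler number of the bundle through the square class of a Jacobian determinant, $I(f,X)\in k^\times/(k^\times)^2$. For $k=\R$ this is a sign. \emph{How can it be read off the geometry of $X$ along $f$?}

For real lines on hypersurfaces, Finashin and Kharlamov \cite{FK21} gave two answers. One is the \emph{Welschinger weight}, the parity of the loop of frames determined by a splitting of the normal bundle. The other is the \emph{Segre index}, the parity of the number of elliptic involutions among the $\binom n2$ involutions defined by multisecants of the Gauss curve. The second answer was carried over to other fields by Kass and Wickelgren \cite{KW} for cubic surfaces and by Pauli \cite{Pa} for quintic threefolds. Espreafico, McKean and Pauli \cite{EMP} then proved it for lines on general hypersurfaces of degree $2n-1$ over perfect fields of characteristic $\ne2$. All these papers concern lines. Levine and Pauli \cite{LP} computed quadratic Euler numbers for twisted cubics, but left the local contributions aside.

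Here we define a Welschinger weight $W(f,X)$ and a Segre index $S(f,X)$ for every rigid $f$ and prove the following (Theorems \ref{EW}, \ref{ES} and \ref{chords}).

\begin{main}
Let $r,e,d_1,\dots,d_c$ be odd and let $k$ be any field. Then every rigid immersion $f:P^r\to X$ of degree $e$ satisfies
$$I(f,X)=W(f,X)=S(f,X).$$
\end{main}

To define $W$, we replace the real projective line by the affine curve $P^1\sm\{u^2=\lambda v^2\}$, and the fundamental group of the orthogonal group by $K_1$ of this curve.

The definition of $S$ is easiest for a curve on a hypersurface. View $P^1$ as a plane conic, so that the points off the conic represent involutions of $P^1$. Take any finite scheme $Z$ off the conic whose ideal restricts to the ideal of the Gauss map of $X$ along $f$. Then $S$ is $e$ times the product of the discriminants of the involutions in $Z$. Over $\R$ it is the parity of the number of points of $Z$ inside the conic. This requires $e\ne0$ in $k$. A second formula, in terms of chords of the curve, requires $2\ne0$ in $k$. Since $e$ is odd, at least one of them applies.

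For curves, the theorem covers all degrees in which the question can have an answer: if $e$ or some $d_j$ is even, the local index changes when an equation of $X$ is rescaled (Remark \ref{parity}). In the setting of \cite{FK21} we also prove that, for $n\ge3$, the hypersurfaces containing a given rigid real line form exactly two chambers (Theorem \ref{two}). Thus any deformation invariant of such a line is a function of $I$.

Two limitations should be noted. Except for lines on hypersurfaces, the involutions may depend on auxiliary choices, and only the product is canonical. Curves of positive genus and multiple zeros are not treated.

Loops of frames along rational curves go back to Welschinger \cite{We}. For real curves, the equality $I=W$ is close to the known comparison of his signs with orientations of Cauchy--Riemann operators \cite{So,CZ}; our contribution on this side concerns other fields and $r>1$. Our schemes $Z$ generalize the conic models of \cite[Section 6]{FK21} and \cite{EMP}. As in \cite{EMP}, we prove $I=S$ by comparing two functions with the same zeros. We do this over $\Z$ and determine their ratio over $\R$, in the spirit of \cite{BW}.

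\subsection{Structure of the paper}
Section 2 introduces $I$ and reduces everything to $r=1$. The weight $W$ is defined in Section 3 and compared with $I$ in Section 4. Section 5 treats the Segre index. Section 6 gives the formula with chords and specializes to lines and to quintic threefolds. The chambers are counted in Section 7.

\subsection{Conventions}
Indices and weights are taken modulo squares. We write $V_m$ for the space of forms of degree $m$ in $u,v$, with the basis $u^m,u^{m-1}v,\dots,v^m$. The \emph{determinant} of an exact sequence $0\to A\to B\to C\to0$ of based vector spaces is the determinant, in the basis of $B$, of the basis of $A$ followed by a lift of the basis of $C$.

An immersion is an unramified morphism. The scheme $X$ is given by forms $F_1,\dots,F_c$, and nothing is required of it away from the image of $f$. We put $n=N-c$.

We use the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} in the following form. If the maximal minors of an $(s+1)\times s$ matrix over a regular ring $R$ generate an ideal $\mathfrak a$ of height $\ge2$, possibly the unit ideal, then the matrix and its signed minors give an exact sequence $0\to R^s\to R^{s+1}\to\mathfrak a\to0$.

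\section{Chez Euler}

\subsection{Rigid immersions}\label{rigid}
Let $\cD_e$ be the bundle of differential operators of order $\le1$ on $\cO_{P^r}(e)$. It is defined over $\Z$ and fits into the symbol sequence
$$0\to\cO\to\cD_e\to T_{P^r}\to0.$$
For $e=1$ this is the Euler sequence, with $\cD_1=\cO(1)^{r+1}$ spanned by the partial derivatives. In general, the partial derivatives define a map $\cD_1\to\cD_e$ which is multiplication by $e$ on $\cO$ and the identity on $T_{P^r}$.

Let $f=(f_0,\dots,f_N)$ map $P^r$ to $X$. Put $J=(\partial F_j/\partial x_i\circ f)$ and $\cN=\bigoplus_j\cO(d_je)$. We have a complex
\begin{equation}\label{monad}
\cD_e\xrightarrow{\ \xi\mapsto\xi f\ }\cO(e)^{N+1}\xrightarrow{\ J\ }\cN,
\end{equation}
and $f$ is an immersion if and only if the first map is injective on every fiber. Consider the global sections:
\begin{equation}\label{jac}
0\to H^0(\cD_e)\to H^0(\cO(e))^{N+1}\to H^0(\cN)\to0.
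\end{equation}
The cokernel of the first map is the tangent space to the space of unparametrized immersions. The second map is the derivative of the section $f\mapsto(F_j\circ f)$. So an immersion is \emph{rigid} exactly when (\ref{jac}) is exact. In this case $J$ is surjective, because $\cN$ is globally generated. For $r=1$, rigidity means that $X$ is smooth of dimension $n$ along $f$, with $J$ of rank $c$, and that the normal bundle $N_f$ is $\cO(-1)^{n-1}$.

The \emph{Euler index} $I(f,X)$ is the determinant of (\ref{jac}) in bases defined over $\Z$. The choice of these bases affects it by one sign, common to all $f$ and $X$ with given $r,e,N,d_j$. We fix this sign in Subsections \ref{odd} and \ref{reduction}.

\begin{lemma}
The class $I(f,X)$ does not depend on the equations of $X$ or on the coordinates in $P^N$ and $P^r$.
\end{lemma}

\begin{proof}
Let $h_j=\dim H^0(\cO(j))$, with $j$ odd. An element $g\in\GL_{r+1}$ acts on $H^0(\cO(j))$ with determinant $(\det g)^{jh_j/(r+1)}$. Hence $h_j/(r+1)$ is a $2$-adic integer, and $h_j$ is even. It follows that rescaling $f$, changing coordinates in $P^N$, or making a block triangular change of equations multiplies $I$ by a square.

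The element $g$ acts on $H^0(\cD_e)$ with determinant $1$. So it multiplies $I$ by a power of $\det g$ whose exponent is congruent modulo $2$ to
$$\frac{(N+1)h_e-\sum h_{d_je}}{r+1}=\frac{\dim H^0(\cD_e)}{r+1}=r+1.\qedhere$$
\end{proof}

This computation says that the chosen bases define a relative orientation. The rank one form $\langle I(f,X)\rangle$ is the corresponding local index in the sense of \cite{KW}.

\begin{remark}\label{parity}
Let $r=1$ and suppose that some $d_je$ is even. Replacing $F_j$ by $aF_j$ multiplies the Jacobian by $a^{d_je+1}$, that is, by $a$ modulo squares, whatever orientation is used. So, if $k$ contains a non-square, no invariant of the pair $(f,X)$ equals the local index.
\end{remark}

\subsection{Odd curves}\label{odd}
Call a bundle on $P^1$ \emph{standard} if it is presented as a direct sum of bundles $\cO(m)$, with $m$ odd, and $\cD_e(2s)$. Call it \emph{non-negative} if all $m\ge-1$ and all $s\ge0$. Then $H^1=0$, and $\det H^0$ has a preferred generator, defined as follows.

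For $\cO(m)$ we take the monomial basis. For $\cD_e(2s)$, the symbol sequence identifies $\det H^0$ with a line that does not depend on $e$, and we take the generator given by $\cD_1(2s)=\cO(2s+1)^2$. Each summand has even-dimensional $H^0$, so their order is irrelevant.

Given an exact sequence
\begin{equation}\label{ABC}
0\to A\to B\to C\to0
\end{equation}
of standard bundles, twist it by some $\cO(2s)$ that makes them non-negative. Let $\delta$ be the determinant of the resulting sequence of global sections. We shall see in Corollary \ref{twist} that $\delta$ does not depend on $s$.

An immersion $f:P^1\to X$ of odd degree is an \emph{odd curve} if $J$ is surjective and $N_f=\bigoplus\cO(m_i)$ with all $m_i$ odd and $\le1$. Put $\cK=\ker J$, so that $N_f=\cK/\cD_e$. Since $H^1(\cD_e(-m_i))=0$, we can choose a splitting
\begin{equation}\label{split}
\cK=\cD_e\oplus\cO(m_1)\oplus\dots\oplus\cO(m_{n-1}).
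\end{equation}
The inclusion of $\cO(m_i)$ into $\cO(e)^{N+1}$ is a vector $\sigma_i$ of forms of even degree $e-m_i$.

Let $\delta(f,X)$ be the value of $\delta$ on $0\to\cK\to\cO(e)^{N+1}\to\cN\to0$. It does not depend on the splitting. Indeed, two splittings differ by a block triangular automorphism, whose diagonal blocks are the identity of $\cD_e$ and constant matrices acting on the sums $\cO(m)^a$. These act on sections with square determinant.

A rigid curve is odd. We fix the sign of its index by $I(f,X)=\delta(f,X)$, computed with $s=0$. For a line on a hypersurface, this is $\det A_C$ in the notation of \cite{FK21}.

\subsection{From $P^r$ to $P^1$}\label{reduction}
Regard $P^r$ as the space of polynomials of degree $\le r$ in a variable $T$, and consider
$$\pi:P^1\times P^{r-1}\to P^r,\qquad (u,v;y)\mapsto(u+vT)(y_0+y_1T+\dots+y_{r-1}T^{r-1}).$$
This is a family of parametrized hyperplanes. Restricting $f$ to them gives a curve
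$$f^\flat:P^1\to X^\flat,\qquad t\mapsto f\circ\pi(t,\cdot).$$
Here $X^\flat$ lies in the projective space of $(N+1)$-tuples $\phi$ of forms of degree $e$ in $y$. Its equations are the coefficients of the forms $F_j\circ\phi$, and they have odd degrees. For $r=1$ we have $f^\flat=f$.

\begin{proposition}\label{flat}
If $f$ is rigid, then $f^\flat$ is an odd curve of degree $e$, and $\delta(f^\flat,X^\flat)=\pm I(f,X)$ with a sign that depends only on $r,e,N,d_j$.
\end{proposition}

\begin{proof}
For a bundle $E$ on $P^r$, let $E^\flat$ be the direct image of $\pi^*E$ on $P^1$. Then $\cO(j)^\flat=\cO(j)\otimes k[y]_j$, and $J^\flat$ is the Jacobian matrix of $X^\flat$ along $f^\flat$. The product $P^1\times P^{r-1}$ embeds in $P^1\times P^r$ as a divisor of bidegree $(r,1)$. Since $\cO(-1)\boxtimes E(-1)$ has no cohomology, restriction to this divisor gives an isomorphism
\begin{equation}\label{copies}
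V_{r-1}\otimes H^0(E)=H^0(E^\flat(r-1)).
\end{equation}
It holds over $\Z$ when $E$ is defined over $\Z$.

Differentiation in $u,v$ maps the bundle $\cD_e$ of $P^1$ to $\cD_e^\flat$. This map is the identity on $\cO$. On symbols it is the map $\cO(1)^2/\cO\to\cO(1)^{r(r+1)}/\cO$ given by the two elements of $\Hom(\Z^r,\Z^{r+1})$ that multiply a polynomial by $1$ and by $T$. They span a direct summand. So, over $\Z$,
\begin{equation}\label{Dflat}
\cD_e^\flat/\cD_e=\cO(1)^{r(r+1)-2}.
\end{equation}

Apply $\flat$ to (\ref{monad}) and twist by $\cO(r-1)$. By (\ref{copies}), the global sections form $r$ copies of the exact sequence (\ref{jac}). Hence $J^\flat$ is surjective, its kernel $\cK$ has $H^1(\cK(r-1))=0$, and the inclusion $\cD_e^\flat(r-1)\subset\cK(r-1)$ is bijective on sections. Also $H^1(\cD_e^\flat(r-1))=0$ by (\ref{Dflat}). Thus $(\cK/\cD_e^\flat)(r-1)$ has no cohomology, which means $\cK/\cD_e^\flat=\cO(-r)^b$ for some $b$.

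It follows that $\cD_e$ is a subbundle of $\cK$. So $f^\flat$ is an immersion, with normal bundle $\cO(1)^{r(r+1)-2}\oplus\cO(-r)^b$.

Compute $\delta(f^\flat,X^\flat)$ with the twist $\cO(r-1)$. The summand $\cO(-r)^b$ contributes no sections, and by (\ref{Dflat}) all the preferred generators are defined over $\Z$. Hence $\delta(f^\flat,X^\flat)=\pm I(f,X)^r$, and $r$ is odd.
\end{proof}

For $r>1$ we choose the orientation so that this sign is $+$. Below, $W$ and $S$ are defined for odd curves. For a rigid $f:P^r\to X$ we then put
$$W(f,X)=W(f^\flat,X^\flat),\qquad S(f,X)=S(f^\flat,X^\flat).$$

\section{Le cercle de Welschinger}

\subsection{Algebraic circles}
Let $K\supset k$ be a field and let $\lambda\in K$ be a non-square. Put
$$h=u^2-\lambda v^2,\qquad D=\{h=0\},\qquad\Sigma=P^1_K\sm D=\operatorname{Spec}R.$$
The residue field of $D$ is $K'=K(\sqrt\lambda)$, where $\sqrt\lambda=u/v$. Let $G_\lambda=K^\times/\Nm(K'^\times)$; this group has exponent $2$.

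Recall that $K_1(R)$ is the stable general linear group of $R$ modulo elementary matrices. For $a\in K^\times$, let $\mu(a)\in K_1(R)/K^\times$ be the class of multiplication by $a$ on $\cO(1)|_\Sigma$.

\begin{lemma}\label{K1}
The map $\mu$ induces an isomorphism $G_\lambda\to K_1(R)/K^\times$. If $K=k(\lambda)$ with $\lambda$ an indeterminate, then $k^\times/(k^\times)^2$ embeds in $G_\lambda$.
\end{lemma}

\begin{proof}
By the projective bundle theorem \cite[\S8]{Qu}, $K_1(P^1)=K^\times[\cO]\oplus K^\times[\cO(1)]$. The second coordinate is the direct image to $K_1(K)$ after twisting by $\cO(-1)$. In the localization sequence \cite[\S7]{Qu}
$$K_1(K')\to K_1(P^1)\to K_1(R)\to K_0(K')\to K_0(P^1)$$
the last map is injective, and the image of $b\in K'^\times$ has second coordinate $\Nm b$. This proves the first claim.

Suppose that $a\in k^\times$ equals $x^2-\lambda y^2$ with $x,y\in k(\lambda)$. The orders of $x^2$ and $\lambda y^2$ at $\lambda=0$ cannot coincide. Hence $x$ has order zero and $a=x(0)^2$.
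\end{proof}

For $K=\R$ and $\lambda=-1$, a matrix $\Phi\in\GL_s(R)$ is a loop of real matrices, parametrized by $(u,v)=(\cos\theta,\sin\theta)$, $0\le\theta\le\pi$. Call the class of $\Phi(\theta)\Phi(0)^{-1}$ in $\pi_1(\SO)=\Z/2$ the \emph{parity} of $\Phi$. The class $\mu(-1)$ is represented by the reflection in a line that makes a half-turn, and this loop is odd. So $G_{-1}=\{\pm1\}$ records the parity; compare \cite{Mi}.

\subsection{Welschinger weights}
Let $f$ be an odd curve with a splitting (\ref{split}). The rotation field $\partial=\lambda v\,\partial_u+u\,\partial_v$ vanishes only at $D$, so $1$ and $\partial$ form a basis of $\cD_e|_\Sigma$. Since $\Sigma$ is affine, there are $\eta_1,\dots,\eta_c\in R^{N+1}$ such that $J\eta_j$ is $h^{(d_j-1)e/2}$ times the $j$-th coordinate vector. The columns
\begin{equation}\label{frame}
\frac{uf-v\,\partial f}{h^{(e+1)/2}},\quad\frac{u\,\partial f-\lambda vf}{h^{(e+1)/2}},\quad\frac{\sigma_i}{h^{(e-m_i)/2}}\ \ (1\le i<n),\quad\eta_j\ \ (1\le j\le c)
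\end{equation}
form a matrix $\Phi\in\GL_{N+1}(R)$. Define $W_\lambda(f,X)\in G_\lambda$ by
$$[\Phi]=\mu(W_\lambda(f,X)).$$
The \emph{Welschinger weight} $W(f,X)$ is $W_\lambda(f,X)$ for an indeterminate $\lambda$ and $K=k(\lambda)$.

Over $\R$, with $\lambda=-1$, the first two columns are the position and velocity vectors, rotated by the angle $\theta$ so as to close up into a loop. For a line they are constant. So, for a line on a hypersurface, $W_{-1}$ is the weight of \cite[Section 2]{FK21}.

\section{Proof of $W(f,X)=I(f,X)$}

\subsection{Determinants of isomorphisms over the circle}
By an \emph{orientation} of a sheaf $E$ on $P^1_K$ with $H^1(E)=0$ we mean a generator of $\det H^0(E)$, modulo norms from $K'$.

A sheaf of finite length supported at $D$ has a canonical orientation. Choose a composition series, and in each factor choose a basis $(\sqrt\lambda\,x,x)$. Changing $x$ multiplies the determinant by a norm. Any two composition series are connected by steps that alter a single term. Such a step takes place in a subquotient $K'^2$, where two $K'$-bases again differ by a norm. So the orientation is well defined, and it is multiplicative in exact sequences.

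Let $E,E'$ be oriented bundles and $\phi:E|_\Sigma\to E'|_\Sigma$ an isomorphism. Choose a bundle $\cG\supset E'$, equal to $E'$ over $\Sigma$, such that $\phi$ extends to $E\to\cG$. For example, take $\cG=E'(jD)$ with $j$ large. Then $\cG$ gets one orientation from $E$ and $\cG/E$, and another from $E'$ and $\cG/E'$. Let $\omega(\phi)\in G_\lambda$ be their ratio. It does not change when $\cG$ is enlarged.

\begin{lemma}\label{omega}
\begin{enumerate}
\item $\omega(\psi\phi)=\omega(\psi)\omega(\phi)$.
\item If $\phi$ is an isomorphism over $P^1$, then $\omega(\phi)=\det H^0(\phi)$.
\item Suppose that $E,E'$ are oriented as extensions of oriented bundles, and that $\phi$ induces isomorphisms $\phi_1$ of the subbundles and $\phi_2$ of the quotients. Then $\omega(\phi)=\omega(\phi_1)\omega(\phi_2)$.
\item Multiplication by $h$ from $\cO(m)$ to $\cO(m+2)$, $m\ge-1$, has $\omega=1$.
\end{enumerate}
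\end{lemma}

\begin{proof}
For (1), use one $\cG$ for all three bundles. For (2), take $\cG=E'$.

For (3), take $\cG=E'(jD)$. Then $\cG/E$ and $\cG/E'$ are extensions of the corresponding torsion sheaves for $\phi_1$ and $\phi_2$. These sheaves have even dimension over $K$, so reordering the bases produces no signs.

For (4), the basis $u^mh,\dots,v^mh,uv^{m+1},v^{m+2}$ of $V_{m+2}$ is unitriangular with respect to the monomials.
\end{proof}

Letting $\GL_s(R)$ act on $\cO(-1)^s|_\Sigma$, we get from (1) and (3) a homomorphism $\omega:K_1(R)\to G_\lambda$. By (2) it kills $K^\times$. The matrix $\left(\begin{smallmatrix}u&-\lambda v\\-v&u\end{smallmatrix}\right)$ identifies $\cO(-1)^2$ with $\cO^2$ over $\Sigma$. Under this identification $\mu(a)$ is represented by $\operatorname{diag}(a,1)$ acting on $\cO^2$. Hence $\omega(\mu(a))=a$, and $\omega$ is the inverse of the isomorphism in Lemma \ref{K1}.

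\subsection{Loops of exact sequences}\label{loops}
Every standard bundle $E$ has a \emph{standard trivialization} $t_E:\cO(-1)^{\operatorname{rk}E}|_\Sigma\to E|_\Sigma$. On a summand $\cO(m)$ it is $h^{(m+1)/2}$. On a summand $\cD_e(2s)$ it is
$$h^s\cdot(u-v\partial,\ u\partial-\lambda v).$$
A sequence (\ref{ABC}) splits over $\Sigma$. A splitting $\phi:A\oplus C\to B$ gives a matrix $\Phi=t_B^{-1}\phi\,(t_A\oplus t_C)$ over $R$. Twisting the sequence by $\cO(2s)$ does not change $\Phi$.

\begin{proposition}\label{loop}
$[\Phi]=\mu(\delta)$, whichever twist is used to define $\delta$.
\end{proposition}

\begin{proof}
We may assume that the bundles are non-negative. Let us check that $\omega(t_E)=1$. For $E=\cO(m)$ this follows from Lemma \ref{omega}(4).

In $\cD_1$ we have $1=u\partial_u+v\partial_v$. Therefore $u-v\partial=h\partial_u$ and $u\partial-\lambda v=h\partial_v$, and the trivialization of $\cD_1(2s)$ is that of $\cO(2s+1)^2$. The isomorphism $\cD_1(2s)|_\Sigma\to\cD_e(2s)|_\Sigma$ defined by $1\mapsto1$, $\partial\mapsto\partial$ preserves the standard trivializations. It is the identity on both ends of the symbol sequence, so it has $\omega=1$ by Lemma \ref{omega}(3). This proves $\omega(t_E)=1$ in general.

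Thus $\omega(\Phi)=\omega(\phi)$. By Lemma \ref{omega}(3), this is the ratio of the orientation of $B$ as an extension to its preferred orientation, which is $\delta$.
\end{proof}

\begin{cor}\label{twist}
The square class $\delta$ does not depend on the twist.
\end{cor}

\begin{proof}
Take $K=k(\lambda)$ and apply Lemma \ref{K1}.
\end{proof}

\begin{theorem}\label{EW}
For an odd curve, $W_\lambda(f,X)$ is the image of $\delta(f,X)$ in $G_\lambda$, for all $K$ and $\lambda$. In particular, $W(f,X)$ lies in $k^\times/(k^\times)^2$ and does not depend on the choice of the $\sigma_i$ and $\eta_j$. For every rigid $f:P^r\to X$ we have $W(f,X)=I(f,X)$.
\end{theorem}

\begin{proof}
The matrix (\ref{frame}) is the matrix $\Phi$ of $0\to\cK\to\cO(e)^{N+1}\to\cN\to0$. Apply Propositions \ref{loop} and \ref{flat}.
\end{proof}

\section{La conica di Segre}

\subsection{Conic models}
Embed $P^1$ in $P^2$ by $(x,y,z)=(u^2,uv,v^2)$. The image is the conic $Q$ with equation $q=y^2-xz$. Its homogeneous coordinate ring is the even part of $k[u,v]$.

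The lines through a point $p\notin Q$ cut on $Q$ a pencil of degree $2$ without base points. If $\operatorname{char}k\ne2$, the fixed points of the corresponding involution are defined over $k(p)(\sqrt{q(p)})$. In any characteristic, for a finite scheme $Z\subset P^2\sm Q$ we put
$$\Seg(Z)=\prod_{p\in Z}\Nm_{k(p)/k}\bigl(q(p)\bigr)^{m(p)}\in k^\times/(k^\times)^2,$$
where $m(p)$ is the length of $\cO_{Z,p}$. Over $\R$, only the real points inside $Q$ contribute. They represent the elliptic involutions.

Let $g=(g_0,\dots,g_s)$ be binary forms of even degrees $2b_i$ without a common zero. A \emph{conic model} of $g$ is a finite scheme $Z\subset P^2\sm Q$ whose homogeneous ideal $I_Z$ maps onto the ideal $(g_0,\dots,g_s)$ in the coordinate ring of $Q$.

\begin{lemma}\label{models}
Suppose that the kernel of $g:\bigoplus\cO(-2b_i)\to\cO$ is a sum of line bundles of even degrees, and let $M$ be the $(s+1)\times s$ matrix of its inclusion. Then the conic models of $g$ are exactly the schemes defined by the maximal minors of the homogeneous lifts $\widetilde M$ of $M$ to $k[x,y,z]$. In particular, conic models exist.
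\end{lemma}

\begin{proof}
The signed maximal minors of $M$ equal $g$ up to a constant factor. So the minors of a lift have no common zero on $Q$, and they define a finite scheme. By the Hilbert--Burch theorem their ideal is saturated. Hence this scheme is a conic model.

Conversely, let $Z$ be a conic model. Since $q$ is not a zero divisor modulo $I_Z$, we have $I_Z\cap(q)=qI_Z$. Lift $g$ to a row $G$ of forms in $I_Z$. By Nakayama's lemma, $G$ generates $I_Z$. For any lift $\widetilde M$, the entries of $G\widetilde M$ lie in $qI_Z$, so $G\widetilde M=qGM'$ for some $M'$. Replacing $\widetilde M$ by $\widetilde M-qM'$, we get $G\widetilde M=0$.

Now $G$ is proportional to the row of signed minors of $\widetilde M$. These minors are coprime and have the same degrees as the entries of $G$. So the factor of proportionality is a constant.
\end{proof}

\subsection{Segre indices}\label{defS}
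Let $f$ be an odd curve. Choose $w_1,\dots,w_{c-1}\in k^{N+1}$ such that the matrix $(Jw_1,\dots,Jw_{c-1})$ has rank $c-1$ at every point. A general choice has this property, because the columns of $J$ generate a bundle of rank $c$ on a curve. If $k$ is finite, we may first pass to a large extension of odd degree, which does not change the group of square classes.

Let $g'$ be the row of signed maximal minors of this matrix, and put $g=g'J$. Thus $g(t)$ is the hyperplane spanned by the $w_i$ and the tangent space of $X$ at $f(t)$. For a hypersurface, $g'=1$ and $g$ is the Gauss map. We have exact sequences
\begin{gather}
0\to\cK\oplus\cO(e)^{c-1}\to\cO(e)^{N+1}\xrightarrow{\ g\ }L\to0,\label{first}\\
0\to\cO(e)^{c-1}\to\cN\xrightarrow{\ g'\ }L\to0,\label{second}
\end{gather}
where $L$ has odd degree $e+e\sum(d_j-1)$. Let $\delta_1$ and $\delta_2$ be their values of $\delta$. Filtering $\cO(e)^{N+1}$ with successive quotients $\cK$, $\cO(e)^{c-1}$ and $L$, we get
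\begin{equation}\label{product}
\delta(f,X)=\delta_1\delta_2.
\end{equation}

Assume now that $e\ne0$ in $k$. Then $\cD_1\to\cD_e$ is an isomorphism, so $\cK$ is a sum of line bundles of odd degrees. By Lemma \ref{models}, $g$ and $g'$ have conic models $Z$ and $Z'$. The \emph{Segre index} is
$$S(f,X)=e\cdot\Seg(Z)\cdot\Seg(Z').$$
For a hypersurface, $Z'$ is empty. The existence of $Z'$ does not require $e\ne0$.

\subsection{From the real disc to any field}
With Section 6 in view, we treat two pairs $(\nu,q)$ over $\Z$ at once:
$$\nu=(u^2,uv,v^2),\ q=y^2-xz\qquad\text{and}\qquad\nu=(u^2,2uv,v^2),\ q=y^2-4xz.$$
In both cases, over any algebraically closed field, the zero set of $q$ is the image of $\nu:P^1\to P^2$. We define $\Seg$ by the same formula.

Let $\cA$ be a vector bundle on $P^2_\Z$ such that $\nu^*\cA\otimes\cO(e)$ is identified over $\Z$ with a standard bundle. Take $K=\R$ and $\lambda=-1$. The standard trivialization, divided by $h^{(e+1)/2}$, trivializes $\cA$ along the real conic. Compare it with a trivialization over the disc $\{q\le0\}$, and put $\varepsilon(\cA)=1$ or $-1$ according as the resulting loop is even or odd.

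For a sum of line bundles, $\varepsilon=1$. Indeed, $x+z$ has no zero on the disc and restricts to $h$.

\begin{proposition}\label{reciprocity}
Let $\cA,\cB$ be two such bundles, of ranks $s\ge1$ and $s+1$, with $\cA^*\otimes\cB$ globally generated. Let $\alpha:\cA\to\cB$ be a map over a field $k$ such that $\nu^*\alpha$ is injective on every fiber. Let $Z_\alpha$ be the scheme defined by its maximal minors. Let $\delta(\alpha)$ be the value of $\delta$ on the exact sequence formed by $\nu^*\alpha\otimes\cO(e)$ and its cokernel. Then
$$\Seg(Z_\alpha)=\varepsilon(\cA)\,\varepsilon(\cB)\,\delta(\alpha).$$
\end{proposition}

\begin{proof}
Both sides are defined. The scheme $Z_\alpha$ is finite because it misses the curve $q=0$. The cokernel has odd degree because the degree and the rank of a standard bundle have the same parity. Put $\varepsilon=\varepsilon(\cA)\varepsilon(\cB)$.

\emph{Step 1: generic real maps.} By global generation and Sard's theorem, almost every real $\alpha$ is transverse along $P^2(\R)$ to the stratification by rank. The real points of $Z_\alpha$ are then reduced, and $\Seg(Z_\alpha)=(-1)^a$, where $a$ is the number of them in the disc.

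The real $(s+1)\times s$ matrices of rank $s$ form a space homotopy equivalent to $\SO_{s+1}$. A small loop around the stratum of rank $s-1$ generates its fundamental group. So, in trivializations over the disc, the boundary loop of $\alpha$ has parity $a$. In the standard trivializations, this loop consists of the first $s$ columns of the matrix $\Phi$ of Subsection \ref{loops}. By Proposition \ref{loop}, $\Phi$ is odd exactly when $\delta(\alpha)<0$. This proves the formula for a dense set of real $\alpha$.

\emph{Step 2: the space of maps.} Let $H$ be the affine space over $\Z$ associated with $\Hom(\cA,\cB)$. Let $\Delta\subset H$ be the closed set where $\nu^*\alpha$ fails to be injective on some fiber, and put $U=H\sm\Delta$. Since the coordinate ring of $H$ is factorial, $\operatorname{Pic}U=0$.

Consider the triples $(\alpha,t,\xi)$, where $\xi$ is a line in the fiber of $\nu^*\cA$ at $t$ and $\alpha(\xi)=0$. By global generation, they form a vector bundle over the projectivization of $\nu^*\cA$. Hence their image $\Delta$ is irreducible, and its $\Q$-points are Zariski dense.

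If $\Delta$ has codimension $\ge2$, the only units on $U$ are $\pm1$. If it has codimension $1$, the units are $\pm P^j$, where $P$ is an irreducible equation of $\Delta$. In this case $P$ changes sign near a smooth rational point of $\Delta$. In either case, a unit on $U$ which is positive on a dense subset of $H(\R)$ is a square.

\emph{Step 3: both sides are units.} Over $U$, the cokernel of $\nu^*\alpha$ is the fixed line bundle $\nu^*(\det\cB\otimes\det\cA^*)$. So $\delta$ is the determinant of an exact sequence of based free $\cO_U$-modules, and it is a unit.

The schemes $Z_\alpha$ form a closed subscheme $\mathcal Z\subset P^2\times U$, finite over $U$. Its Hilbert--Burch complex is a resolution on every fiber, so $\mathcal Z$ is flat over $U$. The form $q$ has no zero on $\mathcal Z$. Hence its norm trivializes the square of the line bundle $\Nm_{\mathcal Z/U}\cO(1)$. This line bundle is trivial, so the norm of $q$ becomes a unit $\rho$ on $U$.

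On a finite local $k$-algebra, the norm of an element is the norm of its residue raised to the length. So $\rho(\alpha)=\Seg(Z_\alpha)$ modulo squares, for every field $k$ and every $\alpha\in U(k)$. By Step 1, the unit $\varepsilon\delta\rho$ is positive on a dense set of real points. By Step 2, it is a square.
\end{proof}

\begin{theorem}\label{ES}
Let $e\ne0$ in $k$. For an odd curve, $S(f,X)=\delta(f,X)$ for every choice of the $w_i$ and of the conic models. For every rigid $f:P^r\to X$ we have $S(f,X)=I(f,X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{models}, $Z$ and $Z'$ are the schemes $Z_\alpha$ of maps
$$\cO(\tfrac{1-e}2)^2\oplus\bigoplus_i\cO(\tfrac{m_i-e}2)\oplus\cO^{c-1}\to\cO^{N+1},\qquad\cO^{c-1}\to\bigoplus_j\cO(\tfrac{(d_j-1)e}2)$$
on $P^2$ which extend the inclusions in (\ref{first}) and (\ref{second}), twisted by $\cO(-e)$. Since $m_i\le1\le e$, Proposition \ref{reciprocity} applies, with all $\varepsilon$ equal to $1$. It gives $\Seg(Z')=\delta_2$; for $c=1$ both sides are trivially $1$.

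In the first map, $\cD_e$ has been replaced by $\cD_1=\cO(1)^2$. By Subsection \ref{rigid}, the isomorphism $\cD_1(2s)\to\cD_e(2s)$ has determinant $e^{2s+1}$ on sections. Hence $\Seg(Z)=e\delta_1$. Now use (\ref{product}) and Proposition \ref{flat}.
\end{proof}

\section{Other viewpoints on the Segre index}

\subsection{Chords}
Assume that $\operatorname{char}k\ne2$. Identify $P^2$ with $\Sym^2P^1$ by sending a pair of points to $(u_1u_2,\,u_1v_2+u_2v_1,\,v_1v_2)$. The diagonal and the discriminant then form the second pair $(\nu,q)$ above.

For an odd curve $f$, extend each $\sigma_i$ from the diagonal to a vector $\widetilde\sigma_i$ of forms on $P^2$. At a general pair $\{s,t\}$, the $N-2$ vectors $\widetilde\sigma_i$ and $w_j$ span a subspace of codimension $3$ in $P^N$. We regard it as a moving center of projection and count the chords $f(s)f(t)$ that meet it.

More precisely, let $\cS$ be the rank $2$ bundle whose fiber at a divisor $s+t$ is dual to $H^0(\cO(e)|_{s+t})$. The components of $f$ define a map $\cS\to\cO^{N+1}$. Let $Y$ be the scheme defined by the maximal minors of
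$$(f,\widetilde\sigma,w):\ \cS\oplus\bigoplus_i\cO(\tfrac{m_i-e}2)\oplus\cO^{c-1}\to\cO^{N+1}.$$
Over $\R$, $\Seg(Y)$ counts modulo $2$ the chords in $Y$ that join two conjugate imaginary points. They play the role of the solitary double points in \cite{Vi,Le}.

\begin{theorem}\label{chords}
If $\operatorname{char}k\ne2$, then for every odd curve and all choices above,
$$\delta(f,X)=(-1)^{(e-1)/2}\Seg(Y)\Seg(Z').$$
\end{theorem}

\begin{proof}
The bundle $\cS$ is defined over $\Z$, and its dual is generated by $V_e$. Also $\nu^*\cS\otimes\cO(e)=\cD_e$, since $\nu^*\cS^*$ is the bundle of $1$-jets of $\cO(e)$. By Proposition \ref{reciprocity} and (\ref{product}), it suffices to show that $\varepsilon(\cS)=(-1)^{(e-1)/2}$.

View the fibers of $\cS$ as spaces of functionals on real forms $p\in V_e$, and write $p(\theta)=p(\cos\theta,\sin\theta)$. Along the boundary of the disc, the standard trivialization consists of the real and imaginary parts of
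$$p\mapsto\exp(i\theta)\,\bigl(p(\theta)+ip'(\theta)\bigr).$$

The open disc consists of the conjugate pairs $\{\zeta,\bar\zeta\}$, where $\zeta=\theta+i\tau$ and $0<\tau\le\infty$. It has the coordinate $\exp(2i\zeta)$. The functional $p\mapsto\exp(ie\zeta)\,p(\zeta)$ is a polynomial in this coordinate, and its real and imaginary parts trivialize $\cS$ over the open disc.

As $\tau\to0$, we have $\operatorname{Re}p(\zeta)\to p(\theta)$ and $\tau^{-1}\operatorname{Im}p(\zeta)\to p'(\theta)$. So, near the boundary, this trivialization is homotopic to $\exp(ie\theta)\,(p(\theta)+ip'(\theta))$. As $\theta$ runs from $0$ to $\pi$, the two trivializations differ by $(e-1)/2$ full turns.
\end{proof}

When the characteristic divides $e$, we take the right-hand side of Theorem \ref{chords} as the definition of $S(f,X)$. By Theorem \ref{ES}, the two definitions agree whenever both apply. Together with Proposition \ref{flat}, this completes the proof of the Main Theorem.

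\subsection{The case of lines}\label{lines}
Let $l=\{x_1=\dots=x_n=0\}$ be a rigid line on a hypersurface of degree $2n-1$ in $P^{n+1}$. Write its equation as $\sum x_ip_i(u,v)$ modulo $(x_1,\dots,x_n)^2$. The syzygies of $p_1,\dots,p_n$ form an $n\times(n-1)$ matrix $M$ of binary quadrics. It has a unique lift $\widetilde M$, with linear entries. So the conic model $Z$ is unique, and its resolution shows that it has length $\binom n2$.

Work over $\bar k$, and let $\langle q_1,q_2\rangle$ be the pencil given by a point off $Q$. The matrix $\widetilde M$ drops rank at this point if and only if some non-zero quadratic syzygy has all its entries in the pencil. This means $q_1a+q_2b=0$ for some $a,b\in\langle p_1,\dots,p_n\rangle$, not both zero. Equivalently, $(a,b)=(\chi q_2,-\chi q_1)$ with $\deg\chi=2n-4$.

Thus the points of $Z$ are the residual pencils of the $(2n-4)$-secants of codimension $2$ of the Gauss curve. When $Z$ is reduced, our definition is that of \cite{FK21,EMP}.

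The scheme $Z$ is reduced for generic $p_i$. For an example, take linear forms $\ell_1,\dots,\ell_n$ on $P^2$ in general position and put $p_i=\prod_{j\ne i}\ell_j|_Q$. The syzygies are $\ell_ip_i=\ell_{i+1}p_{i+1}$, and $Z$ consists of the points $\ell_i=\ell_j=0$. Over $\R$, the conic can be made to surround none of these points or exactly one, so both signs occur.

\subsection{The case of quintic threefolds}
For a rigid curve of odd degree $e$ on a quintic threefold, a conic model has the resolution
$$0\to\cO(-\tfrac{5e-1}2)^2\oplus\cO(-\tfrac{5e+1}2)^2\to\cO(-2e)^5\to\cO\to\cO_Z\to0.$$
So it has length $(5e^2+1)/2$. A line has $3$ involutions, and a twisted cubic has $23$.

\begin{cor}
On a generic real quintic threefold, the numbers of real twisted cubics of Segre index $+1$ and of Segre index $-1$ differ by $765$.
\end{cor}

\begin{proof}
Levine and Pauli \cite{LP} consider the bundle with fibers $H^0(\cO_C(5))$ over the closure of the space of twisted cubics in the Hilbert scheme of $P^4$. They show that it is relatively orientable, that its Euler number has signature $765$, and that quintic forms generate every fiber. So the zeros of a generic section are simple and represent smooth curves. Real twisted cubics in $P^4$ form a connected space. Hence their orientation agrees with ours up to one sign, and Theorem \ref{ES} applies.
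\end{proof}

\section{The chambers of real lines}

\subsection{A determinant with two chambers}
Fix $m\ge2$ and let $E=V_{2m}^*$ over $\R$. For $x\in E$, define $ux,vx\in V_{2m-1}^*$ by $(ux)(p)=x(up)$ and $(vx)(p)=x(vp)$. Put
$$\Theta(\phi_1,\dots,\phi_m)=\det(u\phi_1,v\phi_1,\dots,u\phi_m,v\phi_m).$$
This function is symmetric in its arguments and quadratic in each of them.

\begin{lemma}\label{connected}
The sets $\{\Theta>0\}$ and $\{\Theta<0\}$ in $E^m$ are connected.
\end{lemma}

\begin{proof}
Fix $m-1$ arguments. In the remaining one, $\Theta$ is a quadratic form $\beta$, the pullback of the $2\times2$ determinant by a linear map. If $\beta$ has rank $4$, it has signature $(2,2)$, and both sets $\{\pm\beta>0\}$ are connected.

Every such $\beta$ vanishes on the evaluations $\gamma:p\mapsto p(u_0,v_0)$, since $u\gamma$ and $v\gamma$ are proportional. These evaluations span $E$. Suppose that two such forms $\beta,\beta'$ are linearly independent. The values of $(\beta,\beta')$ at $\gamma+\gamma'$ and $\gamma-\gamma'$ are opposite, and as $\gamma,\gamma'$ vary these values span $\R^2$. By Dines's theorem \cite{Di}, the joint image of two real quadratic forms is a convex cone. So $(\beta,\beta'):E\to\R^2$ is surjective.

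Let $\epsilon_0,\dots,\epsilon_{2m}$ be the basis of $E$ dual to the monomials, with coordinates $x_j$. For the fixed arguments $\epsilon_2,\epsilon_4,\dots,\epsilon_{2m-2}$ we get
$$\beta=\pm(x_0x_{2m}-x_1x_{2m-1}),$$
which has rank $4$. Replacing $\epsilon_{2m-2}$ by $\epsilon_{2m-1}$ gives $\pm(x_0x_{2m-2}-x_1x_{2m-3})$, which is not proportional to $\beta$. Hence $\beta$ has rank $4$ for generic arguments. Moreover, two generic lists of arguments give independent forms, even if they share all entries but one.

Now let $\Theta(\phi)$ and $\Theta(\phi')$ be positive; the negative case is the same. After a small perturbation, all coordinates of $\phi$ and $\phi'$ are algebraically independent over $\Q$. For $i=1,\dots,m-1$ in turn, choose $\psi_i$ at which both forms
$$\Theta(\psi_1,\dots,\psi_{i-1},\,\cdot\,,\phi_{i+1},\dots,\phi_m),\qquad\Theta(\psi_1,\dots,\psi_{i-1},\,\cdot\,,\phi'_{i+1},\dots,\phi'_m)$$
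are positive. Such $\psi_i$ form a non-empty open set, so we can keep all coordinates algebraically independent. Both forms have rank $4$, so we can move $\phi_i$ and $\phi'_i$ to $\psi_i$ within $\{\Theta>0\}$.

After these steps, the two tuples differ only in the last argument. They lie in the positive set of a single form of rank $4$, which is connected.
\end{proof}

\subsection{Completeness of the index}

\begin{theorem}\label{two}
Let $n\ge3$. The real hypersurfaces of degree $2n-1$ in $P^{n+1}$ that contain a given real line $l$ as a rigid line form a space with exactly two connected components. They are distinguished by $I=W=S$.
\end{theorem}

\begin{proof}
The index is locally constant, and it takes both values by Subsection \ref{lines}. The map from equations to tuples $p=(p_1,\dots,p_n)$ is linear and surjective. So it suffices to show that the tuples for which $l$ is rigid form at most two components.

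Rigidity means that the $p_i$ are independent and that $ua+vb=0$ has no non-zero solution in their span $P$. The second condition says that there is no non-zero form $\chi$ with $u\chi,v\chi\in P$. Put $m=n-1$, and let $\phi$ be a basis of the annihilator of $P$ in $E$. Then this condition is $\Theta(\phi)\ne0$.

Fix the sign of $\Theta(\phi)$. By Lemma \ref{connected}, the pairs $(\phi,p)$ form a principal $\GL_n(\R)$-bundle over a connected base. Each pair determines an orientation of $V_{2m}$, and the pairs giving a fixed orientation form a connected set. Replacing $\phi_1$ by $-\phi_1$ reverses the orientation and changes neither $\Theta(\phi)$ nor $p$. Hence the tuples $p$ that occur with the fixed sign form a connected set.
\end{proof}

\end{document}
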